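\documentclass[reqno,a4paper,11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}

\begin{center}
{\Large\sc Pyramids of height one generate all solutions\\[1ex] of Arnold's monotonicity problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Arnold's monotonicity problem asks for a description of nested Newton polyhedra with equal Newton numbers. Selyanin constructed all solutions in dimension $4$ and a part of them in dimension $5$. We give two constructions, each producing all solutions in every dimension. First, a sticky lattice polytope, for instance the difference of two convenient Newton polyhedra, has Newton number zero if and only if it can be cut into sticky rational simplices of height one over coordinate hyperplanes. Second, two nested Newton polyhedra have equal Newton numbers if and only if they are connected by lattice moves, each replacing the base of a pyramid of height one. An example shows that the simplices cannot be made lattice and the moves cannot be made monotone. It also disproves Selyanin's conjecture on thin triangulations.
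\end{abstract}

\section{Introduction}

A \emph{Newton polyhedron} $\Gamma_+$ is the convex hull of finitely many octants $a+\R^n_{\ge0}$ with $a\in\Z^n_{\ge0}\setminus 0$. All Newton polyhedra below are \emph{convenient}, i.e.\ they meet every coordinate axis. We write $\Gamma$ for the union of the compact faces and $\Gamma_-$ for the closure of $\R^n_{\ge0}\setminus\Gamma_+$. Kouchnirenko \cite{Kou76} proved that the Milnor number of a generic germ with Newton polyhedron $\Gamma_+$ is the \emph{Newton number}
\begin{equation}\label{nu}
\nu(\Gamma_-)=\sum_F(-1)^{n-\dim F}\Vol_F(\Gamma_-\cap F).
\end{equation}
Here $F$ runs over the faces of $\R^n_{\ge0}$, and $\Vol_F$ is the lattice volume in the span of $F$. The Newton number cannot increase when $\Gamma_+$ grows. Arnold \cite[1982-16]{Ar} asked for an elementary explanation, and we study the equality case.

\begin{problem}[Arnold's monotonicity problem]
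Describe the pairs $\Gamma_+\subset\Gamma'_+$ with $\nu(\Gamma_-)=\nu(\Gamma'_-)$.
\end{problem}

Earlier work mostly treats $\Gamma'_+=\Gamma_{+G}=\Conv(\Gamma_+\cup(G+\R^n_{\ge0}))$, where one lattice point $G$ is added. For $n\le3$ equality holds exactly when the difference is a \emph{$B_1$-pyramid}, a pyramid of height $1$ over a coordinate hyperplane \cite{BKW19}. The same answer for all $n$ was conjectured in \cite{BKW19} and claimed in \cite{LMS22}. Selyanin \cite{Sel20} showed that this \emph{$B_1$-conjecture} fails for $n=4$. He gave a criterion for equality in terms of local $h$-polynomials, and a construction of solutions by the conical facet refinements of \cite{dMGP20}. By \cite[Theorem 3.6]{Sel20} this construction gives all solutions for $n=4$, and for $n=5$ unless $G$ has two or three zero coordinates. He conjectured that it is complete for $n=5$ and showed that it is not for $n=6$. The solutions corresponding to convex polytopes of Newton number zero were then classified in \cite{Sel25}; see also \cite{Sel26}. We know of no earlier construction of all solutions for any $n\ge5$.

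We show that $B_1$-pyramids are nevertheless the only building blocks needed, in every dimension. The results are the following (see \S\ref{main} for the statements).
\begin{itemize}
\item Pavement theorem \ref{pav}: $\nu(\Gamma_-)=\nu(\Gamma'_-)$ if and only if $\Gamma'_+\setminus\Gamma_+$ can be cut into sticky $B_1$-simplices with lattice apexes and rational bases. The same describes all sticky lattice polytopes of Newton number zero, with no convexity or regularity assumption.
\item Moves theorem \ref{mov}: $\nu(\Gamma_-)=\nu(\Gamma'_-)$ if and only if $\Gamma_-$ and $\Gamma'_-$ are joined by a chain of lattice star-polytopes in which each step replaces the base of one $B_1$-pyramid.
\item Example \ref{ex1}: already for $n=4$ one can require neither lattice bases in the first theorem nor a monotone chain in the second. The example also refutes the Thin triangulations conjecture of \cite{Sel20} and answers the question on good pavements raised there.
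\end{itemize}

From earlier work we use the non-negative formulas of \cite{Sel20}, whose Links-formula goes back to Furuya \cite{Fur04}, and a non-vanishing theorem of Larson, Payne and Stapledon \cite{LPS22}. Together they provide an apex of height one in each relevant simplex (\S\ref{lem}). Different simplices have different apexes and base directions, and the main task is to fit these together. This is done in \S\ref{pavsec} and \S\ref{movsec}. The examples are in \S\ref{exsec}.

\section{Preliminaries}

\subsection{Sticky polytopes and star-polytopes}

We follow the terminology of \cite{Sel20}, but allow rational vertices. Fix a cone $C=\R^m_{\ge0}\oplus\R^{n-m}$ and put $[m]=\{1,\dots,m\}$. A \emph{polytope} is a finite union of rational $n$-simplices. It is a \emph{lattice polytope} if it has a triangulation with vertices in $\Z^n$. To \emph{cut} a polytope is to write it as a finite union of polytopes with disjoint interiors.

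The Newton number $\nu_C(P)$ of $P\subset C$ is defined by (\ref{nu}), with $F$ running over the faces of $C$. The polytope is \emph{negligible} if $\nu_C(P)=0$. Let $\partial_CP$ be the boundary of $P$ in the topology of $C$. The polytope is \emph{sticky} if $\dim(\partial_CP\cap F)<\dim F$ for every face $F$ of $C$, where $\dim\varnothing=-1$. If $P$ is cut into sticky pieces, then $\nu_C(P)$ is the sum of their Newton numbers, since the pieces meet only along their boundaries. The closure of the difference of two nested Newton polyhedra is a sticky lattice polytope.

A simplex in $C$ is a \emph{$V$-simplex} if its affine span is the span of a face of $C$. It is a \emph{$V_{\min}$-simplex} if moreover none of its proper faces is a $V$-simplex. Each $V$-simplex has exactly one $V_{\min}$-face.

A \emph{complete star-polytope} is a lattice polytope $P\subset C$ that contains a neighbourhood of the origin in $C$ and has a lattice triangulation $T$ with the origin as a vertex of every maximal simplex. Such a $P$ is sticky, and such a $T$ is a \emph{star-triangulation}. By a \emph{face} of $T$ we mean a possibly empty set $H$ of non-zero vertices with $\Conv(0,H)\in T$. The cones over the faces form a simplicial fan with support $C$.

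Let $A$ be the set of non-zero vertices of $T$. The triangulation is \emph{regular} if its fan is the inner normal fan of a simple polyhedron
\begin{equation}\label{N}
N=\{w\in\R^n:\ l_a(w)\ge0\text{ for all }a\in A\},\qquad l_a(w)=h_a+\langle a,w\rangle,\quad h_a\in\Q .
\end{equation}
The recession cone of $N$ is $C^\vee=\R^m_{\ge0}\oplus0$. For $w\in N$ the set $H(w)=\{a\in A:l_a(w)=0\}$ is a face of $T$.

\subsection{Non-negative formulas}

For a simplex $\D$ of a triangulation $T$ of $P$, let $P_T(\D)$ be the union of the simplices containing $\D$, and let $P_T(\D)/\D$ be its projection along the affine span of $\D$. For a face $E$ of a star-triangulation, $\ell(T/E;t)$ denotes the local $h$-polynomial of the quotient fan. Its coefficients are non-negative. We need it only to pass from Theorem \ref{sel} to Theorem \ref{lps}.

\begin{theorem}[{\cite[Theorem 3.3 and \S5]{Sel20}}]\label{sel}\
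\begin{enumerate}
\item (Links-formula) Let $T$ be a lattice triangulation of a sticky polytope $P$. The polytopes $P_T(\D)$, for the $V_{\min}$-simplices $\D\in T$, cut $P$. Each $P_T(\D)/\D$ is a complete star-polytope in an octant, its Newton number is non-negative, and
\[
\nu_C(P)=\sum_{\D}\Vol(\D)\,\nu(P_T(\D)/\D).
\]
In particular, $P$ is negligible if and only if all $P_T(\D)/\D$ are.
\item (Thin criterion) Let $E$ be a face of a star-triangulation $T$ of a negligible complete star-polytope. If some $\sum_{a\in E}\lambda_aa$ with all $0<\lambda_a<1$ is a lattice point (which holds for $E=\varnothing$), then $\ell(T/E;t)=0$.
\item (Negligible criterion) Let $\pi$ be the projection along the line $\R G$, and let $\Pi_G$ be the closure of $\pi(\Gamma_{+G}\setminus\Gamma_+)$. The polyhedra $\Gamma_+$ and $\Gamma_{+G}$ have equal Newton numbers if and only if $\Pi_G$ is negligible in $\pi(\R^n_{\ge0})$.
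\end{enumerate}
\end{theorem}

\subsection{The non-vanishing theorem}

A set $H\subset C$ \emph{covers} a coordinate $j\in[m]$ if $a_j>0$ for some $a\in H$. If exactly one $a\in H$ has $a_j>0$, then $j$ is a \emph{private coordinate} of $a$ in $H$.

\begin{theorem}[{\cite[Theorem 4.1.3]{LPS22}}; see also \cite{LPS23}]\label{lps}
Let $C=\R^m_{\ge0}$, and let $E\subset H$ be faces of a star-triangulation $T$ with $\ell(T/E;t)=0$. Let $F_0$ consist of the elements of $H\setminus E$ that have a private coordinate in $H$. Suppose that $H\setminus E=F_0\sqcup F_1\sqcup F_2$, where
\begin{itemize}
\item $E\cup F_0\cup F_1$ covers all coordinates;
\item the coordinates not covered by $E\cup F_2$ are exactly the private coordinates of elements of $F_0$.
\end{itemize}
Then some element of $F_0$ has exactly one private coordinate.
\end{theorem}

\begin{remark}
The same holds for any $C$ if $T$ is regular. Indeed, identify $C$ with the projection of $\R^{n+1}_{\ge0}$ along $g=e_{m+1}+\dots+e_{n+1}$, and lift each $a\in A$ to $\tilde a\in\Z^{n+1}_{\ge0}$. For large $M$ the polyhedron in $\R^{n+1}$ given by $h_a+\langle\tilde a,w\rangle\ge0$, $\langle g,w\rangle\ge0$ and $w_i\ge-M$ has $N$ as its facet $\langle g,w\rangle=0$. A small change of the constants makes it simple. Hence the fan of $T$ is the quotient by the ray of $g$ of a simplicial fan with support $\R^{n+1}_{\ge0}$. Apply the theorem to $E\cup\{g\}\subset H\cup\{g\}$.
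\end{remark}

\section{Main results}\label{main}

\begin{definition}
A \emph{$B_1$-pyramid} with \emph{apex} $W\in C$ and \emph{direction} $j\in[m]$, where $W_j=1$, is the union $W*B$ of the segments joining $W$ to the points of an $(n-1)$-dimensional polytope $B\subset C\cap\{u_j=0\}$. If $B$ is a simplex, we call it a \emph{$B_1$-simplex}.
\end{definition}

\begin{theorem}[Pavement theorem]\label{pav}
For a sticky polytope $P\subset C$ with a lattice triangulation $T$ the following are equivalent.
\begin{enumerate}
\item $\nu_C(P)=0$.
\item $P$ can be cut into sticky $B_1$-pyramids.
\item $P$ can be cut into sticky $B_1$-simplices whose apexes are vertices of $T$.
\end{enumerate}
\end{theorem}

\begin{cor}
Newton polyhedra $\Gamma_+\subset\Gamma'_+\subset\R^n_{\ge0}$ have equal Newton numbers if and only if the closure of $\Gamma'_+\setminus\Gamma_+$ can be cut into sticky $B_1$-simplices.
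\end{cor}

The prototype is the cutting of one four-dimensional difference into three simplices in \cite[\S6]{Sel20}. The bases in Theorem \ref{pav} are rational. Our second description stays within lattice polytopes.

\begin{definition}
Two complete star-polytopes in $C$ differ by a \emph{$B_1$-move} if, for some $W$ and $j$, they have star-triangulations such that every maximal simplex belonging to only one of the two is a $B_1$-simplex with apex $W$ and direction $j$. We write $P\sim P'$ if $P$ and $P'$ are joined by a finite chain of $B_1$-moves.
\end{definition}

Thus a move replaces the base of one $B_1$-pyramid and changes nothing else.

\begin{theorem}[Moves theorem]\label{mov}\
\begin{enumerate}
\item Newton polyhedra $\Gamma_+\subset\Gamma'_+\subset\R^n_{\ge0}$ have equal Newton numbers if and only if $\Gamma_-\sim\Gamma'_-$. The apexes of the moves can be taken among the vertices of $\Gamma_+$ and $\Gamma'_+$.
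\item A complete star-polytope $P\subset C$ with a regular star-triangulation $T$ is negligible if and only if $P\sim P_0$ for a complete star-polytope $P_0$ which is a $B_1$-pyramid. The apexes can be taken among the vertices of $T$.
\end{enumerate}
\end{theorem}

\begin{remark}
The conical facet refinements used in \cite[Lemma 3.5]{Sel20} are $B_1$-moves, so part (2) is the counterpart of \cite[Theorem 3.6]{Sel20} for all $m$ and $n$. The polytopes $\Pi_G$ of Arnold's problem always have regular star-triangulations (see \S\ref{endmov}). We do not know whether part (2) holds without regularity. Theorem \ref{pav} does cover such polytopes.
\end{remark}

\section{Apexes of negligible polytopes}\label{lem}

\subsection{The easy implications}

\begin{lemma}\label{easy}
Sticky $B_1$-pyramids are negligible, and $B_1$-moves preserve the Newton number.
\end{lemma}

\begin{proof}
Let $W$ be the apex and $j$ the direction. For a face $F\subset\{u_j=0\}$ of $C$ put $F^+=F+\R_{\ge0}e_j$. The Newton number of $P$ is a signed sum of the numbers
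\[
d_F(P)=\Vol_{F^+}(P\cap F^+)-\Vol_F(P\cap F).
\]
Let $P$ be a sticky $B_1$-pyramid. If $W\in F^+$, then $P\cap F^+$ is a pyramid of height $1$ over $P\cap F$, so $d_F(P)=0$. Otherwise $P\cap F^+=P\cap F\subset\partial_CP$, and both volumes vanish.

For a triangulated complete star-polytope, $d_F(P)$ is the sum of $d_F(\tau)$ over the simplices $\tau\subset F^+$ of dimension $\dim F^+$. If such a $\tau$ is created or destroyed by a move, then it is a pyramid with apex $W$ over $\tau\cap F$, so $d_F(\tau)=0$.
\end{proof}

With additivity this gives (3)$\Rightarrow$(2)$\Rightarrow$(1) in Theorem \ref{pav} and both ``if'' parts of Theorem \ref{mov}.

\subsection{Apex lemma}

Let $J\subset[m]$, and let $H$ be a finite set of vectors whose $J$-coordinates are non-negative integers. Call $j\in J$ a \emph{unit coordinate} of $W\in H$ if $W_j=\sum_{a\in H}a_j=1$. The pair $(W,j)$ is a \emph{good apex} of $H$ with respect to $J$ if $j$ is the only unit coordinate of $W$ in $J$. This is the $UB_1$ condition of \cite{LPS22}. The second half of the next proof follows the way that paper treats faces whose span contains $(1,\dots,1)$.

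\begin{lemma}[Apex lemma]\label{apex}
Let $T$ be a star-triangulation of a negligible complete star-polytope in $C$. Assume that $C$ is an octant or that $T$ is regular. Then every face of $T$ covering $[m]$ has a good apex with respect to $[m]$.
\end{lemma}

\begin{proof}
Let $H$ be a maximal face that covers $[m]$ and has no good apex. Let $U$ be the space of vectors $u$ with $u_i=u_{i'}$ whenever $i,i'$ are unit coordinates of the same element of $H$. Then $H\subset U$.

Suppose that $H$ does not span $U$. Shift a relatively interior point of the cone over $H$ slightly, inside $U$ and out of the span of $H$. The result is $u=\sum_{a\in H'}\mu_aa$ for a face $H'\supsetneq H$ and positive $\mu_a$. For a unit coordinate $i$ of $W$ in $H$ we have $\sum_{a\in H'\setminus H}\mu_aa_i=u_i-\mu_W$, which does not depend on $i$. So either all or none of the unit coordinates of $W$ survive in $H'$. No new ones appear, as $H$ covers $[m]$. Hence $H'$ has no good apex, contrary to maximality.

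Therefore $\xi=e_1+\dots+e_m\in U$ can be written as $\sum_{a\in H}\xi_aa$. Put $E=\{a:\xi_a\notin\Z\}$. The point $\sum_{a\in E}(\xi_a-\lfloor\xi_a\rfloor)a$ is integral, so $\ell(T/E;t)=0$ by Theorem \ref{sel}(2). A private coordinate $j$ of $a$ satisfies $\xi_aa_j=1$. Thus the private coordinates of elements of $H\setminus E$ are exactly the unit coordinates in $H$. Define $F_0$ as in Theorem \ref{lps}, put $F_2=\{a\in H\setminus E:\xi_a\le0\}$, and let $F_1$ be the rest of $H\setminus E$. The equations $\sum_a\xi_aa_j=1$ show that $H\setminus F_2$ covers $[m]$, and that a coordinate is not covered by $E\cup F_2$ exactly when it is a unit coordinate. Theorem \ref{lps} now gives a good apex, a contradiction.
\end{proof}

\subsection{Gap lemma}

A good apex of a face need not be good for a larger or a smaller face. To choose apexes consistently we separate scales. Let $A$ be a finite set of vectors with non-negative integer $J$-coordinates, and put $\Lambda=2+\sum_{a\in A}\sum_{j\in J}a_j$. Given $\theta>0$ and $t\in\R^A_{\ge0}$, let $r\ge0$ be the least integer such that no $t_a$ lies in $[\theta\Lambda^{-r-1},\theta\Lambda^{-r})$. Then $r\le|A|$. The \emph{leading set} of $t$ is
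\[
H_\theta(t)=\{a\in A:\ t_a\ge\theta\Lambda^{-r}\}.
\]
It does not change when one of the $t_a$ varies within $[\theta,\infty)$.

\begin{lemma}[Gap lemma]\label{gap}
Put $H=H_\theta(t)$. Then $\sum_{a\notin H}t_aa_i<\theta$ for all $i\in J$. If $(W,j)$ is a good apex of $H$ and $v=\sum_{a\ne W}t_aa$, then $v_j<\theta$, and $v_i>v_j$ for every $i\in J\setminus\{j\}$ with $W_i=1$.
\end{lemma}

\begin{proof}
By the choice of $\Lambda$, the elements outside $H$ contribute less than $\theta\Lambda^{-r}$ to each $J$-coordinate. Only they contribute to $v_j$. If $W_i=1$ and $i\ne j$, then $i$ is not a unit coordinate of $W$. So another element of $H$ covers $i$, and $v_i\ge\theta\Lambda^{-r}$.
\end{proof}

\section{Proof of the Pavement theorem \ref{pav}}\label{pavsec}

Let $\nu_C(P)=0$. By Theorem \ref{sel}(1) it suffices to cut $Q=P_T(\D)$, where $\D$ is a $V_{\min}$-simplex and $Q/\D$ is negligible. The maximal simplices of $T$ in $Q$ are $B_1$-simplices by Lemma \ref{apex}, but they all contain $\D$, so in general they are not sticky. We separate them by viewing $Q$ from a point slightly outside $C$. Displacing the centre is a familiar device in Ehrhart theory (see e.g.\ \cite{BS07}); here it matters that the displacement is exactly diagonal.

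\subsection{Cutting a star into pyramids}

\begin{lemma}[Star lemma]\label{star}
The polytope $Q$ can be cut into sticky $B_1$-pyramids whose apexes are vertices of $T$.
\end{lemma}

\begin{proof}
Let $J\subset[m]$ be the set of coordinates vanishing on $\D$. It is non-empty, because a point has Newton number $1$. Put $C'=\{u:u_j\ge0\text{ for }j\in J\}$ and $\xi=\sum_{j\in J}e_j$. Move the origin to the barycentre of $\D$; this does not affect the $J$-coordinates.

Let $\mathcal K$ consist of those faces of the simplices containing $\D$ which do not themselves contain $\D$. The cones over the simplices of $\mathcal K$ form a fan with support $C'$. We have $Q=\{\gamma\le1\}$, where $\gamma$ is linear on these cones and equals $1$ on $|\mathcal K|$. Let $A$ be the set of vertices of $\mathcal K$ outside $\D$. By Lemma \ref{apex} for $Q/\D$, every $H\subset A$ that spans a simplex of $\mathcal K$ and covers $J$ has a good apex with respect to $J$. Fix one for each such $H$.

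\smallskip
\emph{Step 1: new coordinates.} Choose a rational $\eps>0$ such that all linear pieces of $\gamma$ have absolute value less than $1$ at $o=-\eps\xi$. A ray from $o$ that meets $C'$ meets it in a half-line, on which $\gamma$ tends to infinity. At a point $u$ with $\gamma(u)=1$, the one-sided derivatives of $\gamma$ along $u-o$ are positive. So the half-line meets $|\mathcal K|$ at most once, and $Q$ is exactly the part of $C'$ covered by the segments from $o$ to $|\mathcal K|$.

Thus the points of $Q\setminus|\mathcal K|$ are the points of $C'$ of the form
\begin{equation}\label{param}
u=\frac{o+\eps\sum_at_aa}{1+\eps\sum_at_a},\qquad t_a\ge0,
\end{equation}
where $a$ runs over the vertices of $\mathcal K$ and $t$ is supported on one simplex. The numbers $t_a$ are unique and depend continuously on $u$. The condition $u\in C'$ reads
\begin{equation}\label{ineq}
\sum_{a\in A}t_aa_i\ge1\qquad(i\in J),
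\end{equation}
with equality exactly when $u_i=0$. If one $t_W$ tends to infinity and the others stay fixed, then $u$ moves to $W$ along a straight segment.

\smallskip
\emph{Step 2: the pieces.} Fix a rational $\theta\in(0,1/2)$. Let $U_H$ be the set of points (\ref{param}) of $Q$ for which $(t_a)_{a\in A}$ has leading set $H$. Let $Q_H$ be the closure of the interior of $U_H$. In each simplex $\Conv(o,\Phi)$, with $\Phi\in\mathcal K$ maximal, we have $t_a=x_a/(\eps x_o)$, where the $x$ are the barycentric coordinates. Hence the non-empty $Q_H$ are rational polytopes, and they cut $Q$.

\smallskip
\emph{Step 3: the pieces are pyramids.} Let $u\in U_H$. By (\ref{ineq}) and Lemma \ref{gap}, $H$ covers $J$. Let $(W,j)$ be its chosen good apex and put $v=\sum_{a\in A\setminus\{W\}}t_aa$. The $j$-th inequality in (\ref{ineq}) says $t_W\ge1-v_j$, and $1-v_j>1/2>\theta$ by Lemma \ref{gap}. Let $t_W$ run over $[1-v_j,\infty)$ with the other $t_a$ fixed. The leading set does not change. The inequalities (\ref{ineq}) with $i\ne j$ also stay true:
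\begin{itemize}
\item if $W_i=0$, the left side does not depend on $t_W$;
\item if $W_i\ge2$, it is at least $2t_W>1$;
\item if $W_i=1$, it equals $t_W+v_i\ge1-v_j+v_i>1$, by Lemma \ref{gap}.
\end{itemize}
So $U_H$ is a union of half-open segments $[b,W)$ with $b_j=0$. Hence a non-empty $Q_H$ is a $B_1$-pyramid with apex $W$ and direction $j$.

\smallskip
\emph{Step 4: the pieces are sticky.} The set $\partial_CQ_H$ lies in the union of the affine spans of the maximal simplices $\Phi\in\mathcal K$ and of the hyperplanes $x_a=\eps\theta\Lambda^{-r}x_o$, where $a\in\Phi$ and $0\le r\le|A|+1$. The former miss the barycentre of $\D$. In particular $x_o\ne0$ at the barycentre, so the latter miss it too for all but finitely many $\theta$. Choose such a $\theta$.

Suppose that $\dim(\partial_CQ_H\cap F)=\dim F$ for a face $F$ of $C$. Then $F$ lies in one of these hyperplanes. On the other hand, $F$ contains a $V$-face of a simplex of $T$ containing $\D$. By uniqueness of the $V_{\min}$-face, $F$ contains $\D$ and its barycentre. This is a contradiction.
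\end{proof}

\subsection{Cutting a pyramid into simplices}

The following lemma completes the proof of (1)$\Rightarrow$(3).

\begin{lemma}
A sticky $B_1$-pyramid $W*B$ can be cut into sticky $B_1$-simplices with apex $W$.
\end{lemma}

\begin{proof}
Let $j$ be the direction. Let $d$ be the least dimension of a face $F$ of $C$ with $\dim(B\cap F)=\dim F$. We use descending induction on $d$. Choose a rational triangulation of $B$.

Let $\sigma$ be a $d$-dimensional $V$-simplex of this triangulation, $b$ its barycentre, and $K\ni j$ the set of coordinates in $[m]$ vanishing on $\sigma$. By stickiness, $W*B$ contains a neighbourhood of $b$ in $C$. It therefore contains $b+\eps e_j$ for small $\eps>0$, which forces $W_k=0$ for $k\in K\setminus\{j\}$. For small rational $\eps$ the simplex
\[
\sigma'=\Conv\bigl(\sigma\cup\{b+\eps e_k:\ k\in K\setminus\{j\}\}\bigr)
\]
lies in the star of $\sigma$ in $B$. The facets of $W*\sigma'$ that contain $\sigma$ lie in the hyperplanes $u_k=0$, $k\in K$. The other facets contain no $V$-face, since $\sigma$ is the $V_{\min}$-face. So $W*\sigma'$ is a sticky $B_1$-simplex, and it contains a neighbourhood in $C$ of the relative interior of $\sigma$.

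Stars of different $V_{\min}$-simplices have disjoint interiors, so we may remove all the simplices $W*\sigma'$ at once. The closure of what remains is empty or is a $B_1$-pyramid with apex $W$ and larger $d$. It is sticky, because its boundary lies in the union of the boundaries of $W*B$ and of the removed simplices. For $d=n-1$ nothing remains.
\end{proof}

\section{Proof of the Moves theorem \ref{mov}}\label{movsec}

\subsection{Sweeping lemma}

We obtain the moves by cutting small caps off the polyhedron $N$ from (\ref{N}). Let $l_G(w)=h_G+\langle G,w\rangle$, with $G\in C\cap\Z^n$ and $h_G\in\Q$, be non-zero at all vertices of $N$. Put $J=\{j\in[m]:G_j=0\}$.

Every $n$-dimensional rational polyhedron $M$ with recession cone $C^\vee$ defines a complete star-polytope $P(M)$, as follows. Label a facet of $M$ by $a$ if it is defined by the inequality $l_a\ge0$ with $a\in A\cup\{G\}$, and by its primitive inner normal otherwise. Triangulate the normal fan by pulling its rays, according to a total order of $\Z^n$ fixed once and for all and applied to the labels. Take the labels as vertices. The simplices over the normal cone of a vertex $p$ depend only on $p$ and on that cone. The polytope $P(N)$ is the one we started from.

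\begin{lemma}[Sweeping lemma]\label{sweep}
Suppose that, whenever $w\in N$ and $l_G(w)\le0$, every subset of $H(w)$ covering $J$ has a good apex with respect to $J$.
\begin{enumerate}
\item If $C=\R^n_{\ge0}$ and $G\ne0$, then $P(N)\sim P(N\cap\{l_G\ge0\})$.
\item If $G=0$ and $l_G=-1$, then $P(N)\sim P_0$ for a $B_1$-pyramid $P_0$.
\end{enumerate}
All apexes belong to $A$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $w\in N$ such that $H(w)$ covers $J$. It is a union of faces of $N$. A non-zero recession direction of such a face lies in $C^\vee$ and has zero $J$-coordinates, so $G$ is positive on it. Hence $l_G(w)\ge c|w|-c'$ on $S$ for some $c,c'>0$, and the sets $S_\delta=S\cap\{l_G\le\delta\}$ are compact. Every point of $N$ can be moved to $S$ by decreasing $J$-coordinates, and this preserves $l_G$. So we may assume $S_0\ne\varnothing$.

\smallskip
\emph{Step 1: a convex function.} With $\Lambda$ as in Lemma \ref{gap}, put
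\[
\varphi(w)=\sum_{j\in J}w_j-\lambda\,l_G(w)-\frac{\delta}{2\Lambda}\sum_{a\in A}\log\bigl(\delta+l_a(w)\bigr).
\]
Its Hessian is positive definite on $N$, since $A$ spans $\R^n$. Its gradient is
\[
\eta(w)=\sum_{j\in J}e_j-\lambda G-\frac1{2\Lambda}\sum_{a\in A}t_aa,\qquad t_a=\frac{\delta}{\delta+l_a(w)}\in(0,1].
\]
So $1/2<\eta_j\le1$ for $j\in J$, and $\eta_i<0$ for $i\in[m]\setminus J$.

We choose the positive rational numbers $\delta$ and $\lambda$ as follows. By compactness, for small $\delta$ and all $p\in S_\delta$ the set $\{a:l_a(p)\le\delta\Lambda^{|A|}\}$ is contained in $H(w)$ for some $w\in S_0$. Fix such a $\delta$. Then, using the linear growth of $l_G$ on $S$, take $\lambda$ so large that
\begin{equation}\label{far}
\varphi<\min_{S_0}\varphi-1\quad\text{on }S\setminus S_\delta .
\end{equation}

We claim that for every $p\in S_\delta$ there are $W\in A$ and $j\in J$, with $W_j=1$, such that
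\begin{enumerate}
\item[(a)] $l_a(p)>0$ for all $a\in A\setminus\{W\}$ with $a_j>0$;
\item[(b)] $W_i\,\eta_j(p)>\eta_i(p)$ for all $i\in[m]\setminus\{j\}$ with $W_i>0$.
\end{enumerate}
Indeed, the leading set $H=H_1(t)$ at $p$ contains $H(p)$, so it covers $J$. Its elements satisfy $l_a(p)\le\delta\Lambda^{|A|}$, so it has a good apex $(W,j)$. This gives (a). If $i\notin J$ or $W_i\ge2$, then (b) follows from the bounds on $\eta$. If $i\in J$ and $W_i=1$, then $\eta_j-\eta_i=(v_i-v_j)/(2\Lambda)>0$ by Lemma \ref{gap}.

Conditions (a) and (b) are open in $p$. So there is $\beta>0$ such that on every subset of $S_\delta$ of diameter at most $\beta$ they hold with a single pair $(W,j)$.

\smallskip
\emph{Step 2: the cuts.} Fix a small $\kappa>0$ and put $Y_0=N$. As long as $Y_{r-1}$ meets $S_0$, let $p_r$ maximize $\varphi$ on $Y_{r-1}\cap S$. By (\ref{far}) such a point exists and lies in $S_\delta$. By strict convexity it is a vertex of $Y_{r-1}$, so $p_r$ and $\eta(p_r)$ are rational. Put
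\[
L_r(w)=\langle\eta(p_r),w-p_r\rangle+\kappa_r,\qquad Y_r=Y_{r-1}\cap\{L_r\le0\},\qquad Z_r=Y_{r-1}\cap S\cap\{L_r\ge0\}.
\]
Here the rational number $\kappa_r\in[\kappa,2\kappa]$ is chosen so that $L_r$ vanishes at no vertex of $Y_{r-1}$. Then $Y_r$ is empty or $n$-dimensional.

For $w\in Z_r$ convexity gives $\varphi(w)\ge\varphi(p_r)-2\kappa$, so $w\in S_\delta$ by (\ref{far}). On the compact set $\Conv(S_\delta)$ the Hessian is uniformly positive, and therefore
\[
\varphi(p_r)\ge\varphi(w)\ge\varphi(p_r)-2\kappa+c''|w-p_r|^2
\]
with $c''>0$ independent of $\kappa$. So for small $\kappa$ every $Z_r$ has diameter at most $\beta/2$. For $s>r$ we have $L_r(p_s)\le0$, whence $|p_s-p_r|\ge\kappa/\max_{S_\delta}|\eta|$. Thus the process stops after some number $R$ of steps, with $Y_R\cap S_0=\varnothing$.

Put $Y'_r=Y_r\cap\{l_G\ge0\}$, $N_r=Y_r+C^\vee$ and $N'_r=Y'_r+C^\vee$. In case (1) all these are $n$-dimensional: if $G_i>0$, then far in the direction $e_i$ all $L_s$ are negative and $l_G$ is positive. Decreasing $J$-coordinates decreases every $L_s$. Hence all vertices of $N_r$ and $N'_r$ lie in $Y_r\cap S$, and $l_G>0$ on $Y_R$.

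\smallskip
\emph{Step 3: every cut is a move.} Let $Y$ be one of $Y_{r-1},Y_r,Y'_{r-1},Y'_r$. The normal cone $\sigma$ of $Y+C^\vee$ at a vertex $p$ is the intersection of $C$ with the normal cone of $Y$ at $p$. So the $r$-th cut changes neither the vertices outside $Z_r$ nor their normal cones.

Let $p\in Z_r$. The elements of $\sigma$ are the vectors of $C$ of the form
\begin{equation}\label{cone}
u=\sum_a\mu_aa-\sum_s\tau_s\eta(p_s),\qquad\mu_a,\tau_s\ge0,
\end{equation}
where $a\in A\cup\{G\}$ and $s\le r$ run over the inequalities of $Y$ that are tight at $p$. For such $s$ we have $p\in Z_s$. The point $p$ and these points $p_s$ thus lie within distance $\beta$ of $p_r$. After halving $\beta$ at the outset, one pair $(W,j)$, depending only on $r$, satisfies (a) and (b) at all of them.

By (a) and $G_j=0$, the only $a$ in (\ref{cone}) that can have $a_j>0$ is $W$. The cone $\sigma$ is $n$-dimensional, so it contains vectors with $u_j>0$. Hence $l_W(p)=0$ and $W\in\sigma$. For $u\in\sigma$ we get $u_j=\mu_W-\sum_s\tau_s\eta_j(p_s)$, and so
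\[
u-u_jW=\sum_{a\ne W}\mu_aa+\sum_s\tau_s\bigl(\eta_j(p_s)W-\eta(p_s)\bigr).
\]
This vector is again of the form (\ref{cone}). It also lies in $C$: its $j$-th coordinate is zero, and for $i\in[m]\setminus\{j\}$ its $i$-th coordinate equals $u_i$ if $W_i=0$ and is non-negative by (b) if $W_i>0$. Thus
\[
\sigma=\R_{\ge0}W+(\sigma\cap\{u_j=0\}),
\]
and all maximal simplices over $\sigma$ are $B_1$-simplices with apex $W$ and direction $j$. So $P(N_{r-1})$ and $P(N_r)$ differ by a $B_1$-move whenever $N_r\ne\varnothing$, and the same is true of $P(N'_{r-1})$ and $P(N'_r)$.

In case (1) we have $N_R=N'_R$, so $P(N_0)\sim P(N_R)\sim P(N'_0)$. In case (2) we have $Y_R=\varnothing$. Then all vertices of $N_{R-1}$ lie in $Z_R$, so $P(N_{R-1})$ is a $B_1$-pyramid.
\end{proof}

\subsection{End of the proof}\label{endmov}

Part (2) of Theorem \ref{mov} follows from Lemmas \ref{apex} and \ref{sweep}(2).

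For part (1), add the vertices of $\Gamma'_+$ one at a time. By monotonicity no step changes the Newton number, so we may assume $\Gamma'_+=\Gamma_{+G}$ with $G\notin\Gamma_+$. Let $A$ be the vertex set of $\Gamma_+$. For $a\in A\cup\{G\}$ put $l_a(w)=\langle a,w\rangle-1+\eps_a$, with generic rational numbers $1\gg\eps_G\gg|\eps_a|$, $a\in A$. Then $N$ is simple, its normal fan gives a star-triangulation $T$ of $\Gamma_-$, and $P(N)=\Gamma_-$. The vertices of $N$ with $l_G<0$ correspond to the simplices in the facets of $\Gamma$ whose hyperplanes strictly separate $G$ from the interior of $\Gamma_+$. The pyramids with vertex $G$ over these simplices triangulate the closure $D$ of $\Gamma'_+\setminus\Gamma_+$. Likewise $P(N\cap\{l_G\ge0\})=\Gamma'_-$. The normal fan of $N\cap\{l_G=0\}$ gives a regular star-triangulation of $\Pi_G$. Both $D$ and $\Pi_G$ are negligible, by additivity and Theorem \ref{sel}(3).

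It remains to check the hypothesis of Lemma \ref{sweep}. The simple polyhedron $N\cap\{l_G\le0\}$ has normals among $A\cup\{-G\}$. They define a complete star-polytope $P^-$ in $\{u:u_j\ge0\text{ for }j\in J\}$, with a regular star-triangulation $T^-$. Every $H(w)$ with $l_G(w)\le0$ is a face of $T^-$. By Lemma \ref{apex} it suffices to show that $P^-$ is negligible.

Let $\D=\Conv(0,E)$ be a $V_{\min}$-simplex of $T^-$. If $-G\in E$, then $P^-_{T^-}(\D)/\D$ is the projected star of the $V_{\min}$-simplex $\pi(\D)$ of $\Pi_G$. Suppose $-G\notin E$. The span of $E$ contains $G$, so $l_G$ is constant, and negative, on the face of $N$ dual to $E$. Then $P^-_{T^-}(\D)/\D$ is the projected star of the $V$-simplex $\Conv(G,E)$ of $D$. This simplex is $V_{\min}$: its $V$-faces have the form $\Conv(G,E')$, where $E'$ spans a coordinate subspace containing $G$, and minimality of $\D$ gives $E'=E$. In both cases the projected star is negligible, by Theorem \ref{sel}(1) for $\Pi_G$ or $D$. By the same theorem $P^-$ is negligible. \qed

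\section{Examples: the theorems are sharp}\label{exsec}

\begin{ex}[No lattice pavement]\label{ex1}
Use coordinates $(x,y_1,y_2,y_3)$ on $\R^4$, and write lattice points as monomials. Let $\Gamma_+$ be spanned by
\[
x^7,\quad x^4y_1,\quad x^4y_2,\quad x^4y_3,\quad y_1y_3,\quad y_2y_3,\quad y_1^6,\quad y_2^6,\quad y_3^6,
\]
and let $G=x^5$. Put $s=y_1+y_2$ and $t=y_3$. The compact facets of $\Gamma_+$ through $x^7$ lie in $x+3s+4t=7$ and $x+4s+3t=7$. Those of $\Gamma_{+G}$ through $G$ lie in $x+s+4t=5$ and $x+4s+t=5$, and have the same remaining vertices. In terms of $z=x-6+2s+2t$, the closure of the difference is
\[
D=\{\,y\ge0,\ \ |z+2\min(s,t)|+\max(s,t)\le1\,\}.
\]
It is the star of the $V_{\min}$-segment $\D=[x^5,x^7]$, and $D/\D$ is the prism $\{s\le1,\ t\le1\}$. So $\nu(D)=2(3-5+3-1)=0$. In the coordinates $(y,z)$, the polytope $D$ is also a negligible complete star-polytope in $\R^3_{\ge0}\oplus\R$.

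The only lattice point of $D$ over the open $y_i$-axis is $A_i$, with $y=e_i$ and $z=0$. The midpoints of $A_1A_3$ and $A_2A_3$ have $s=t=1/2$ and $z=0$, so
\begin{equation}\label{out}
\text{neither of the segments }A_1A_3,\ A_2A_3\text{ lies in }D.
\end{equation}

Suppose that $D$, in either of the two cones, is cut into sticky $B_1$-pyramids that are lattice polytopes, or closures of differences of nested lattice polytopes. One piece $Q$ contains a neighbourhood of an interior point of $\D$. Its base is not in $\{x=0\}$, which meets $D$ in a segment. So the base lies in some $\{y_j=0\}$. As $Q$ contains points over the open $y_j$-axis, its apex is $A_j$. For $i\ne j$, the piece contains a polygon in the $(x,y_i)$-plane with lattice vertices, so $A_i$ lies in the base. Thus $A_iA_j\subset Q$ for all $i\ne j$, contrary to (\ref{out}). This has two consequences.
\begin{enumerate}
\item The bases in Theorem \ref{pav} cannot always be lattice, and the chain in Theorem \ref{mov}(1) cannot always be monotone.
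\item $D$ is a negligible complete star-polytope with no triangulation into sticky lattice simplices, because by \cite[\S6]{Sel20} these would all be $B_1$-simplices. The existence of such a polytope without a \emph{good pavement} was left open there.
\end{enumerate}

Finally, the Thin triangulations conjecture \cite[\S2.4]{Sel20} says in particular that every triangulation of $\R^3_{\ge0}\oplus\R$ with zero local $h$-polynomial arises from a trivial one by conical facet refinements. As observed in \cite[\S7]{Sel20}, such a triangulation has a three-dimensional cone projecting onto $\R^3_{\ge0}$. For a star-triangulation of $D$ this cone would give the triangle $A_1A_2A_3$, contrary to (\ref{out}). Yet every star-triangulation of $D$ has zero local $h$-polynomial by Theorem \ref{sel}(2). So the conjecture is false, and \cite[Theorem 3.6(2)]{Sel20} does not extend to $m=3$. The more general moves of Theorem \ref{mov} are needed already there.
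\end{ex}

In view of Theorem \ref{pav} one might hope that every Newton number is the volume left after removing suitable sticky $B_1$-pyramids. This is false when the Newton number is positive.

\begin{ex}[Positive Newton number]
On $\R^3_{\ge0}$ put
\[
\gamma=\max\bigl(y_1,y_2,y_3,\tfrac12(y_1+y_2+y_3)\bigr),\qquad
\psi=\max(0,\ y_1-y_2-y_3,\ y_2-y_1-y_3,\ y_3-y_1-y_2).
\]
For an integer $L>0$ consider the complete star-polytope $P_L=\{|z-L\psi(y)|+\gamma(y)\le1\}$ in $\R^3_{\ge0}\oplus\R$. Its Newton number is $2(5-6+3-1)=2$, while its part over $\{\psi=0\}$ has volume $4$.

Take any $B_1$-pyramids in $P_L$ with disjoint interiors, and put $\rho=L^{-1/2}$. Consider a segment from a base point $b$ to the apex, passing over a point at distance at least $\rho$ from $\{\psi>0\}$. Its projection to $\R^3$ has length between $1$ and $\sqrt3$. On the segment the affine function $z/L$ differs from $\psi$ by at most $1/L$, and $\psi$ vanishes over a part of length at least $\rho$. Hence $\psi(b)=O(1/(\rho L))=O(\rho)$. On $\{y_1=0\}$ we have $\psi=|y_2-y_3|$, and similarly on the other facets. So such base points fill volume $O(\rho)$, and so do the segments, since the height is $1$. The points over $\{\psi=0\}$ within distance $\rho$ of $\{\psi>0\}$ also fill volume $O(\rho)$. Thus the pyramids leave volume at least $4-O(L^{-1/2})$ uncovered, which exceeds $2$ for large $L$.
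\end{ex}

\end{document}
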